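\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\lo}{\rightarrow}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\mdim}{\operatorname{mdim}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\ $\blacksquare$\par\medskip}

\begin{document}

\title{\bf A short proof of Levin's embedding theorem for mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levin proved that a generic map from a minimal system of mean dimension
less than $k$ to the $k$-th power of a superdendrite induces an embedding
in the shift. We give a short elementary proof, which uses a single tower
and applies also to systems with the marker property.
\\
{\bf Math. Subj. Class.:} 37B05 (54F45)
\end{abstract}

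\section{Introduction}

Our aim is a simple proof of the following result.

\begin{theorem}
\label{main}
{\rm (Levin \cite{levin})}
Suppose that $\z$ acts minimally on a compact metric space $X$, that $k$ is
an integer with $\mdim X<k$, and that $\D$ is a superdendrite. Then
$f^\z : X \lo (\D^k)^\z$ is an embedding for almost every map
$f : X \lo \D^k$.
\end{theorem}
A superdendrite is a non-degenerate dendrite whose end-points are dense.
As in \cite{levin}, maps are continuous, the action is written $x+z$, and
$f^\z(x)=(f(x+z))_{z\in\z}$. ``Almost every'' refers to a dense $G_\delta$
set in the uniform topology.

Since $\D$ is planar, Theorem \ref{main} yields the embedding theorem of
Gutman and Tsukamoto \cite{gt} for minimal systems and cubes of even
dimension. For cubical shifts there are now several other methods
\cite{levin-1,naryshkin,gutman-liu,shi}, but the only earlier proof of
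Theorem \ref{main} known to us is the one in \cite{levin}, which builds on
\cite{levin-1}.

That proof makes all the fibers of $f^\z$ small by one perturbation. We ask
much less of a perturbation: it has to distinguish the points of one small
set from the points outside a slightly larger set $U$. By Baire's theorem
this is enough. Orbits visit $U$ rarely, so recording the visits costs
almost no dimension, and the record for $6q$ steps fits into the spare room
of a tower of height $q$. Hence the tower need not fill most of $X$, and a
crude one will do. This removes from the argument the mapping torus and the
computation of its mean dimension, the $(\alpha,\beta)$-refined covers, the
auxiliary families of intervals, the count of multiple coverings and the
division into cases. No result of \cite{levin,levin-1} is assumed.

The ingredients have precedents. From \cite{levin} we keep the use of
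Lindenstrauss' level function \cite{lindenstrauss} and the idea of spreading
a colored cover over times and coordinates and sending its elements to
end-points. Separating two small sets at a time is familiar from Jaworski's
theorem \cite[Chapter 13]{auslander}. The dimension count for rare visits is
the one used by Lindenstrauss and Weiss \cite{lw} for the small boundary
property. Spare room in towers is used to store information about points
outside them in \cite{gt,naryshkin}, where the towers fill almost all of $X$.
What we add is the observation that, after localization, a crude tower gives
the sharp bound.

\section{Preliminaries}

Throughout, $(X,d)$ is a compact metric space with an action of $\z$. Mean
dimension enters only through the following consequence of its definition
\cite{lw}, obtained by mapping $X$ to the nerve of a cover.
\begin{itemize}
\item[$(*)$]
If $\mdim X<c$ and $\epsilon>0$, then for every sufficiently large $q$ there
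is a map $p : X\lo P$ to a finite polyhedron with $\dim P<cq$ such that
$p(x)=p(y)$ implies $d(x+i,y+i)<\epsilon$ for all $0\leq i<q$.
\end{itemize}

Any two points $a\neq b$ of a dendrite $\D$ are joined by a unique arc
$[a,b]$, and an end-point of $\D$ is never an interior point of an arc
\cite[Chapter X]{nadler}. Put $[a,a]=\{a\}$. Like every locally connected
continuum, $\D$ has a compatible metric $\rho$ in which any two points are
joined by an isometric copy of an interval \cite{bing}. We fix such a metric.
For $t\in[0,1]$ let $\gamma(a,b,t)$ be the point of $[a,b]$ at distance
$t\rho(a,b)$ from $a$. It is the only point of $\D$ whose distances to $a$
and $b$ are $t\rho(a,b)$ and $(1-t)\rho(a,b)$. So $\gamma$ has a closed graph
and is continuous.

The first proposition is a form of \cite[Proposition 2.2]{levin}, and this
use of end-points goes back to Bowers \cite{bowers} and Sternfeld
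\cite{sternfeld}. We give a direct proof.

\begin{proposition}
\label{dendrite}
Let $f : X\lo \D$ be a map to a superdendrite, let $\delta>0$, and let
$\mathcal A$ be a finite collection of disjoint closed subsets of $X$ with
$\diam f(A)<\delta$ for all $A\in\mathcal A$. Then there is a map
$g : X\lo\D$, $3\delta$-close to $f$, such that $g^{-1}(g(A))=A$ for all
$A\in\mathcal A$.
\end{proposition}
\begin{pf}
Fix a point $o\in\D$ which is not an end-point. For small $\tau>0$ the map
$f'(x)=\gamma(f(x),o,\tau)$ is $\delta$-close to $f$, and none of its values
is an end-point.

Every non-empty open subset of $\D$ contains infinitely many end-points. So
we can choose distinct end-points $e_A$ and disjoint open sets $U_A\supset A$,
$A\in\mathcal A$, such that $\rho(f(x),e_A)<\delta$ for $x\in U_A$. Take maps
$\phi_A : X\lo[0,1]$ with support in $U_A$ and $\phi_A^{-1}(1)=A$. Put
$g(x)=\gamma(f'(x),e_A,\phi_A(x))$ for $x\in U_A$, and $g=f'$ outside the
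sets $U_A$. Then $g$ is continuous and $2\delta$-close to $f'$. It equals
$e_A$ on $A$, and its values outside $\bigcup\mathcal A$ are not end-points.
\end{pf}

The second proposition is classical, see for example \cite{ostrand}.

\begin{proposition}
\label{colors}
A finite polyhedron $K$ with $\dim K<m$ has finite closed covers of
arbitrarily small mesh which split into $m$ collections of disjoint sets.
\end{proposition}
\begin{pf}
Take the barycentric subdivision of a fine triangulation of $K$, and give the
barycenter of each $r$-simplex the color $r\in\{0,\dots,m-1\}$. For a vertex
$v$ of the subdivision let $F_v$ be the set of points whose barycentric
coordinate at $v$ is at least $1/m$. These small closed sets cover $K$,
because a simplex has at most $m$ vertices. Distinct vertices $v,w$ of the
same color lie in no common simplex, so $F_v\cap F_w=\emptyset$.
\end{pf}

Call a set $A\subset X$ {\bf $n$-sparse} if $A, A+1,\dots,A+(n-1)$ are
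pairwise disjoint. Equivalently, at most one of any $n$ consecutive points of
an orbit lies in $A$. An infinite minimal system has no periodic points, so
each of its points has an $n$-sparse neighborhood for every $n$.

The third proposition provides the tower. Its base is essentially a
controlled marker in the sense of Szab\'o \cite{szabo}, and $\xi$ below is
the level function of \cite{lindenstrauss}.

\begin{proposition}
\label{tower}
If $X$ is infinite and minimal, then for every $q\geq 1$ there is a closed
$q$-sparse set $B$ such that the sets $B+t$, $0\leq t<6q$, cover $X$.
\end{proposition}
\begin{pf}
Take a $6q$-sparse open set $W$, a non-empty open set $W'$ with closure in
$W$, and a map $\lambda : X\lo[0,1]$ equal to $0$ on $W'$ and to $1$ outside
$W$. By minimality and compactness, $X=(W'+1)\cup\dots\cup(W'+N)$ for some
$N$. Hence the terms with $n\geq N$ vanish in the sum
$$\xi(x)=\sum_{n\geq 1}\lambda(x-1)\lambda(x-2)\cdots\lambda(x-n),$$
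and $\xi$ is continuous. We have $\xi(x+1)=\lambda(x)(\xi(x)+1)$, so
$\xi(x+1)=\xi(x)+1$ for $x\notin W$. Define the closed set
$$B=\{x : \ x+i\notin W \text{ for } 0\leq i<q, \ \text{ and } \
2\xi(x)\in[0,1]+(2q+1)\z\}.$$

If $x$ and $x+i$ are in $B$ and $0<i<q$, then $2i=2\xi(x+i)-2\xi(x)$ is
within $1$ of a multiple of $2q+1$. This is impossible since
$2\leq 2i\leq 2q-2$. Thus $B$ is $q$-sparse.

Let $x\in X$. At most one of the points $x-t$, $0\leq t<6q$, lies in $W$, so
they include $3q$ consecutive points $y,\dots,y+(3q-1)$ outside $W$. For
$0\leq i\leq 2q$ we have $2\xi(y+i)=2\xi(y)+2i$, and $2i$ runs through all
residues modulo $2q+1$. Hence $2\xi(y+i)\in[0,1]+(2q+1)\z$ for one of these
$i$. As $i+(q-1)\leq 3q-1$, the point $y+i$ is in $B$.
\end{pf}

\section{Proof of Theorem \ref{main}}

If $X$ is finite, the injective maps $X\lo\D^k$ form an open dense set. So
let $X$ be infinite. Fix a positive integer $l$ with $\mdim X<k-6/l$.

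For open sets $V,U\subset X$ such that $\overline V\subset U$ and $U$ is
$l$-sparse, let $G(V,U)$ be the set of maps $g : X\lo\D^k$ with
$$g^\z(\overline V)\cap g^\z(X\setminus U)=\emptyset .$$
This set is open, because $\overline V$ and $X\setminus U$ are compact and
$g^\z$ depends continuously on $g$. Fix a countable base of $X$. For any
$x\neq y$ the base contains such a pair $V,U$ with $x\in V$ and $y\notin U$.
So if $g$ lies in $G(V,U)$ for all such pairs from the base, then $g^\z$ is
injective and hence an embedding. By Baire's theorem it remains to show that
each $G(V,U)$ is dense.

Let $f=(f_1,\dots,f_k) : X\lo\D^k$ and $\delta>0$ be given. Choose
$\epsilon>0$ so that every $f_j$ sends sets of diameter $\leq\epsilon$ to
sets of diameter $<\delta$. Apply $(*)$ with $c=k-6/l$ and with $q$ a large
multiple of $l$ to get $p : X\lo P$. Take a map $\phi : X\lo[0,1]$ equal to
$1$ on $\overline V$ and to $0$ outside $U$, and record the visits to $U$ by
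$$h(x)=(\phi(x+t))_{0\leq t<6q}\in[0,1]^{6q}.$$
Since $U$ is $l$-sparse, $h(x)$ has at most $6q/l$ non-zero coordinates. Thus
$h$ maps $X$ to the $(6q/l)$-skeleton $S$ of the cube, and
$$\dim (P\times S)<(k-6/l)q+6q/l=kq .$$

Two points $x,y$ with the same image under $(p,h) : X\lo P\times S$ satisfy
\begin{align}
d(x+i,y+i)&<\epsilon \quad\text{for } 0\leq i<q, \label{one}\\
|\phi(x+t)-\phi(y+t)|&<1 \quad\text{for } 0\leq t<6q. \label{two}
\end{align}
The pairs violating (\ref{one}) or (\ref{two}) form a compact set, so both
conditions hold whenever the images of $x$ and $y$ are close enough. Pull
back by $(p,h)$ a sufficiently fine cover of $P\times S$ given by Proposition
\ref{colors} with $m=kq$. We get finite collections $\mathcal F_{ij}$,
$0\leq i<q$, $1\leq j\leq k$, each consisting of disjoint closed sets, which
together cover $X$. Any two points of a set $F\in\mathcal F_{ij}$ satisfy
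(\ref{one}) and (\ref{two}).

Take $B$ from Proposition \ref{tower}, and for $1\leq j\leq k$ put
$$\mathcal A_j=\{(F\cap B)+i : \ 0\leq i<q,\ F\in\mathcal F_{ij}\}.$$
The elements of $\mathcal A_j$ are closed. They are disjoint because $B$ is
$q$-sparse and each $\mathcal F_{ij}$ is disjoint, and they have diameter
$\leq\epsilon$ by (\ref{one}). Proposition \ref{dendrite} gives a map $g_j$,
$3\delta$-close to $f_j$, such that $g_j^{-1}(g_j(A))=A$ for all
$A\in\mathcal A_j$.

We check that $g=(g_1,\dots,g_k)$ is in $G(V,U)$. Let $x\in\overline V$ and
$g^\z(x)=g^\z(y)$. Choose $0\leq t<6q$ with $x-t\in B$, and then $i$, $j$ and
$F\in\mathcal F_{ij}$ with $x-t\in F$. The point $x-t+i$ lies in
$A=(F\cap B)+i\in\mathcal A_j$, and $g_j(y-t+i)=g_j(x-t+i)$. Hence
$y-t+i\in A$, and so $y-t\in F$. Now (\ref{two}), applied to $x-t$ and $y-t$,
gives $|\phi(x)-\phi(y)|<1$. Since $\phi(x)=1$, we get $\phi(y)>0$, so
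$y\in U$. Thus $G(V,U)$ is dense, and the theorem is proved.
$\blacksquare$

\medskip
\noindent{\bf Remark.}
The proof works for every system with the marker property, that is, one which
has for each $n$ an $n$-sparse open set whose translates cover $X$. Such a
system has no periodic points, and the only other use of minimality was to
cover $X$ by translates of $W'$ in Proposition \ref{tower}. Choose $W$ there
so that its translates cover $X$. By compactness, so do the translates of
$W'=\{x : d(x,X\setminus W)>r\}$ for small $r>0$.

\end{document}
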